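\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{Limit Laws for the Peak of a Soliton Collision in Random Seas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliding envelope solitons are a possible source of extreme ocean waves. Simulations of the nonlinear Schr\"odinger equation have suggested that in a random sea the peak of such a collision is normally distributed and does not depend on the time $T$ before the collision. Here the limit distribution of the peak is derived rigorously, for any number of solitons in a Gaussian sea of small amplitude $\eps$ and for times almost up to $\eps^{-2}$. The Pierson-Moskowitz spectrum is included, and the sea may carry far more mass than the solitons. For a synchronized collision, the normal law is proved with an explicit variance if $T\ll\eps^{-1/2}$, and this threshold is sharp. Beyond it, the sea lowers the peak with probability tending to one. For $T\gg\eps^{-1}$, the peak of two solitons follows a non-normal law that depends neither on the sea spectrum nor on the initial phases.
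\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Extreme waves endanger ships and offshore structures, and the interaction of nonlinear wave groups is one of the mechanisms proposed for their formation \cite{KP}. In deep water, such groups are modeled by solitons of the nonlinear Schr\"odinger equation (NLS) \cite{Z68,ZS}. At sea they travel through irregular waves before they meet. The height of their collision is therefore random, and its distribution is needed in order to assess the danger.

Fischer, Hollm and Dostal \cite{FHD} studied this distribution numerically for two solitons in a Pierson-Moskowitz sea. They found an approximately normal law, centered near the undisturbed peak, with a higher peak in more than half of the runs. They also concluded that the time before the collision is negligible.

Exact results on the peak are available when no sea is present. Sun \cite{Sun} showed that synchronized solitons reach the sum of their amplitudes. Girotti et al.\ \cite{GGJ} proved central limit theorems for many fast solitons with random amplitudes, and Gkogkou et al.\ \cite{GMM} found universal profiles of the highest peak for random eigenvalues. In both works, the solitons are tuned to meet in phase in every realization. Deterministic patterns of several synchronized collisions are treated in \cite{DGNZ}.

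It is also known that noise shifts the soliton parameters \cite{Kaup,GA}, and that these shifts grow into errors of position and phase \cite{GH,GM}. Sagiv et al.\ \cite{SDF} observed that noisy laser beams acquire uniformly distributed phases in this way, and proposed that their interactions have universal statistics. Rigorous control of disturbed solitons has been obtained by removing them with a Darboux transformation and adding them back later \cite{MP,CP,KT}. These stability theorems require a disturbance that is small in a Sobolev norm on the whole line, which excludes an extended sea.

In this work, the limit distribution of the peak is determined for the full NLS with $N\ge2$ solitons and a weak sea of large extent. To the author's knowledge, no such law has been proved before. Four regimes of the time before the collision are found. The first one confirms the normal law of \cite{FHD} and gives its variance. The others show that both the normal law and the independence of time fail for longer approaches. The proof follows the strategy of \cite{MP,CP,KT}, but replaces the smallness of a Sobolev norm by a probabilistic bound on the height of the sea.

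Section \ref{sec:model} introduces the equation, the solitons and the random sea. Section \ref{sec:results} treats the regular collision first, and then states and proves the limit laws. Conclusions are drawn in section \ref{sec:concl}.

\section{Nonlinear wave groups in a random sea}\label{sec:model}

\subsection{Nonlinear Schr\"odinger equation}

The envelope of deep water waves with carrier frequency $\omega_0$ and wave number $k_0$ obeys $\ii\psi_\tau=\alpha\psi_{\xi\xi}+\beta|\psi|^2\psi$, where $\alpha=\omega_0/(8k_0^2)$ and $\beta=\omega_0k_0^2/2$. With a reference amplitude $a_0$, the variables $q=\bar\psi/a_0$, $x=a_0\sqrt{\beta/(2\alpha)}\,\xi$ and $t=\beta a_0^2\tau$ lead to
\begin{equation}\label{eq:nls}
\ii q_t+\tfrac12q_{xx}+|q|^2q=0 .
\end{equation}
This equation is globally well-posed in $H^{3/4}(\R)$ and preserves the Schwartz class \cite{Tao}. It is the compatibility condition of the Lax pair \cite{ZS}
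\begin{equation}\label{eq:lax}
\phi_x=\begin{pmatrix}\frac\lambda2&q\\-\bar q&-\frac\lambda2\end{pmatrix}\phi,\qquad
\phi_t=\frac{\ii}{2}\begin{pmatrix}\frac{\lambda^2}2+|q|^2&\lambda q+q_x\\-\lambda\bar q+\bar q_x&-\frac{\lambda^2}2-|q|^2\end{pmatrix}\phi .
\end{equation}
The ratio $z$ of the first to the second component of $\phi$ is called its \emph{direction}. It lies on the Riemann sphere, whose chordal distance is denoted by $d$, and satisfies
\begin{equation}\label{eq:ric}
z_x=\lambda z+q+\bar qz^2 .
\end{equation}

\subsection{Soliton solutions on a background}

Fix amplitudes $a_j>0$ and distinct velocities $v_j$, $j=1,\dots,N$. Let $\zeta_j=a_j+\ii v_j$ and $A=\sum_ja_j$. Given directions $z=(z_1,\dots,z_N)$, choose vectors $\phi_j$ with these directions, let $\Phi=(\phi_1,\dots,\phi_N)$, and define
\begin{gather*}
\Gamma_{jl}=\frac{\phi_j^\dagger\phi_l}{\bar\zeta_j+\zeta_l},\qquad
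H=\Phi\Gamma^{-1}\Phi^\dagger,\qquad F(\zeta,z)=H_{12},\\
D(\lambda)=\mathrm{Id}-\Phi\,\Gamma^{-1}\operatorname{diag}\big((\lambda+\bar\zeta_l)^{-1}\big)\Phi^\dagger .
\end{gather*}
The matrix $\Gamma$ is positive definite, since it is the Gram matrix of the functions $\phi_je^{-\zeta_js}$ on $s>0$. Hence $F$ and $D$ are smooth in $\zeta$ and in $z$, where $z$ ranges over a compact product of spheres. Moreover, $F(\zeta,e^{\ii\vartheta}z)=e^{\ii\vartheta}F(\zeta,z)$. The following classical properties of the Darboux transformation are used \cite{FT,TU}.
\begin{itemize}
\item[(D1)] Let $r$ solve Eq.~\eqref{eq:nls}, and let $\phi_j$ solve Eq.~\eqref{eq:lax} for $r$ at $\lambda=\zeta_j$. Then $r+F(\zeta,z)$ solves Eq.~\eqref{eq:nls}, and $D(\lambda)$ maps solutions of Eq.~\eqref{eq:lax} for $r$ to solutions for $r+F$. The latter also holds for the $x$-equation alone.
\item[(D2)] $D(\zeta_j)$ has rank one and annihilates $\phi_j$. Let $z_j^*$ be the direction of its range. The Darboux matrix of $z^*$ is the adjugate of $D$. Thus $z^{**}=z$ and $F(\zeta,z^*)=-F(\zeta,z)$.
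\item[(D3)] The transformation consists of $N$ single steps, in any order. Step $j$ adds $2a_jz_j/(1+|z_j|^2)$ to the wave field. It multiplies each remaining $\phi_l$ by $\mathrm{Id}-2a_j(\zeta_l+\bar\zeta_j)^{-1}\Pi_j$, where $\Pi_j$ is the orthogonal projection onto $\phi_j$.
\end{itemize}
A step with $z_l\in\{0,\infty\}$ adds nothing and has a diagonal matrix. This gives a fourth property.
\begin{itemize}
\item[(D4)] Directions within distance $h$ of $0$ or $\infty$ can be dropped from $F$ with an error $O(h)$. The remaining directions are then multiplied by nonzero constants, which depend only on $\zeta$ and on which of the values $0,\infty$ occur.
\end{itemize}
Let
\[
\Lambda_j(x,t,\vartheta)=\zeta_jx+\tfrac{\ii}{2}\zeta_j^2t+\ii\vartheta,
\]
where $\vartheta$ is omitted if it is zero. By (D1) with $r=0$, the functions $F(\zeta,e^{\Lambda(x,t)+w})$ with $w\in\CC^N$ solve Eq.~\eqref{eq:nls}. These are the $N$-soliton solutions. Exponentials and products of vectors are taken componentwise.

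\subsection{Description of the random sea}

The sea is a centered stationary Gaussian process $Z(x)=\int e^{\ii kx}\,dW(k)$ with $\E|dW(k)|^2=S(k)\,dk$, where
\begin{equation}\label{eq:S}
\int_\R S(k)\,dk=1,\qquad S(k)\le C(1+|k|)^{-3}.
\end{equation}
Such a process is the limit of the random phase sums of \cite{FHD} for a fine frequency grid. In terms of the wave number, the Pierson-Moskowitz spectrum is proportional to $|k|^{-3}\exp(-1.25\,k_m^2/k^2)$. It satisfies Eq.~\eqref{eq:S} without truncation, and so does the JONSWAP spectrum.

\subsection{Initial condition of the interaction}

Fix $u\in\CC^N$. The solution $F(\zeta,e^{\Lambda(x,t-T)+u})$ describes solitons that collide near $(0,T)$. For $u=0$ the collision is called \emph{synchronized}. At $t=0$, write $z^0(x)=e^{\Lambda(x,-T)+u}$ and $Q=F(\zeta,z^0)$. By (D4), $Q$ and its derivative agree up to $O(e^{-cT})$ with those of the superposition
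\[
Q_0=\sum_jQ_j,\qquad Q_j=a_j\sech(X_j)\,e^{\ii(v_jx+\varphi_j)},\qquad X_j=a_j(x-x_j-d_j).
\]
Here $x_j=-v_jT$, and the shifts $d_j$ do not depend on $T$.

The sea occupies $[-L,L]$. Let $\chi$ be a cutoff with uniformly bounded derivatives that equals $1$ there and vanishes for $|x|\ge L+1$. Two initial conditions $q_0=q(\cdot,0)$ are considered:
\begin{itemize}
\item[(A)] $q_0=Q_0+\eps\chi Z$, where $Z$ is complex and circularly symmetric.
\item[(B)] $q_0=(1+\eps\chi Z/|Q_0|)\,Q_0$, where $Z$ is real. Here it is assumed that the soliton tails do not cancel, i.e.\ $\sum_j|Q_j|\le C|Q_0|$.
\end{itemize}
Model (A) is the usual random envelope, and (B) is the disturbance introduced in \cite{FHD}. The limit $\eps\to0$ is taken with
\begin{equation}\label{eq:range}
|\log\eps|^6\le T\le\eps^{-2+\varkappa},\qquad L/T\to\infty,\qquad L\le\eps^{-1/\varkappa},
\end{equation}
where $\varkappa>0$ is fixed and arbitrarily small. Thus the sea covers the entire path of the solitons. Its mass, which is of order $\eps^2L$, may be any power of $1/\eps$.

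\section{Results}\label{sec:results}

The quantity of interest is the maximal envelope amplitude
\[
M=\sup\{|q(x,t)|:\ x\in\R,\ 0\le t\le2T\}.
\]
Constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, do not depend on $\eps,T,L$. The symbols $O_P$ and $o_P$ denote orders in probability, and $\Rightarrow$ denotes convergence in distribution. Finally, $X\prec b$ or $X=O_\prec(b)$ means that $\PP(|X|>\eps^{-c}b)\to0$ for every $c>0$.

\subsection{Collision of regular solitons}

Without a sea, the peak of the solution with offset $w$ is
\begin{equation}\label{eq:mu}
\mu(w)=\sup_{x,t}|F(\zeta,e^{\Lambda(x,t)+w})|=\sup_{\Lambda\in V}\re F(\zeta,e^{\Lambda+w}),
\end{equation}
where $V=\{\Lambda(x,t,\vartheta):x,t,\vartheta\in\R\}$ has real dimension three. The function $\mu$ is Lipschitz and is invariant under translation by $V+2\pi\ii\mathbb Z^N$. With the Cauchy matrix $\mathcal C_{jl}=1/(\bar\zeta_j+\zeta_l)$, define
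\[
\|w\|^2=w^{\mathsf T}\mathcal C^{-1}\bar w,\qquad \Delta(w)=\tfrac14\min_{\Lambda\in V}\|\Lambda+w\|^2 .
\]
The sharp bound $\mu\le A$ is known \cite{Sun,GGJ}. The quadratic form $\Delta$ measures the loss of height caused by imperfect synchronization.

\begin{lemma}\label{lem:reg}
Locally uniformly in $\zeta$,
\begin{align}
A-\re F(\zeta,z)&\ge c\sum_jd(z_j,1)^2,\label{eq:coer}\\
\re F(\zeta,e^w)&=A-\tfrac14\|w\|^2+O(|w|^4).\label{eq:quad}
\end{align}
Moreover, $\mu(w)<A$ unless $w\in V+2\pi\ii\mathbb Z^N$, and $\mu(w)=A-\Delta(w)+O(|w|^4)$.
\end{lemma}

\begin{proof}
Since $\Phi^\dagger\Phi=\operatorname{diag}(\bar\zeta)\Gamma+\Gamma\operatorname{diag}(\zeta)$, the trace of $H$ is $2A$. Let $n=(1,-1)^{\mathsf T}/\sqrt2$ and $b_j=n^\dagger\phi_j$. Then
\[
A-\re F=n^\dagger Hn=b^{\mathsf T}\Gamma^{-1}\bar b .
\]
For unit vectors $\phi_j$, the matrix $\Gamma$ is bounded and $|b_j|\asymp d(z_j,1)$, which gives Eq.~\eqref{eq:coer}. For $\phi_j=(e^{w_j/2},e^{-w_j/2})^{\mathsf T}/\sqrt2$, one has $b_j=\sinh(w_j/2)$ and $\Gamma=\mathcal C+O(|w|^2)$, which gives Eq.~\eqref{eq:quad}.

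Note that $\re\Lambda_j=a_j(x-v_jt)$ and $v_1\ne v_2$. If $\mu(w)=A$, then Eq.~\eqref{eq:coer} keeps a maximizing sequence $(x,t)$ bounded, so $e^{\Lambda+w}=(1,\dots,1)$ for some $\Lambda\in V$. For small $w$, the choice $\Lambda=0$ gives the value $A-O(|w|^2)$. By Eq.~\eqref{eq:coer}, only $x,t,\vartheta=O(|w|)$ can do better, with $\vartheta$ taken modulo $2\pi$. Now Eq.~\eqref{eq:quad} gives the expansion of $\mu$.
\end{proof}

The center lines of the solitons $j$ and $l$ are $\re(\Lambda_j+w_j)=0$ and $\re(\Lambda_l+w_l)=0$. With $p_j=\re w_j/a_j$, the relative phase at their intersection is
\[
\theta_{jl}(w)=\im(w_j-w_l)-\frac{v_j-v_l}{2}(p_j+p_l)+\frac{a_j^2-a_l^2}{2(v_j-v_l)}(p_j-p_l).
\]
For $N=2$, the kernel of this real linear form is $V$. The peak of the pair $j,l$ alone is therefore a $2\pi$-periodic function $\mu_{jl}(\theta_{jl})$. Both $\Gamma$ and $V$ depend on the velocities only through their differences. Hence head-on and overtaking collisions with the same relative velocity and phase are equally high.

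The main scenario of \cite{FHD} is a mirror-symmetric pair, $\zeta_{1,2}=1\pm\ii v$ with $v>0$. The identity $F(\bar\zeta,1/\bar z)=F(\zeta,z)$ shows that $Q$ is even for $u=0$, so this scenario is the synchronized one up to a constant phase. Its tails do not cancel, because they have equal size only at $x=0$, where they are in phase. Here $\theta_{12}(w)=\re(b^{\mathsf T}\bar w)$ with $b=(\ii-v,-\ii-v)^{\mathsf T}$. The squared dual norm of this form is
\[
b^{\mathsf T}\mathcal C\bar b=1+v^2+\frac{3v^2-1}{1+v^2}=\frac{v^2(5+v^2)}{1+v^2},
\]
and consequently
\begin{equation}\label{eq:K}
\Delta=K\theta_{12}^2,\qquad K=\frac{1+v^2}{4v^2(5+v^2)} .
\end{equation}

\subsection{Collision of disturbed solitons}

The limit laws involve independent centered Gaussian variables $\gamma_1,\dots,\gamma_N$ and $R$. The variable $\eps\gamma_j$ describes the change of $\zeta_j$, and $\eps R$ is the direct contribution of the sea at the collision point.

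In model (A), $R$ has variance $1/2$, and $(\re\gamma_j,\im\gamma_j)$ has the covariance matrix
\[
\frac{\pi^2}{2}\int_\R\begin{pmatrix}1&k/a_j\\k/a_j&k^2/a_j^2\end{pmatrix}\sech^2\Big(\frac{\pi k}{2a_j}\Big)S(k+v_j)\,dk .
\]
In model (B), $\gamma_j$ is real and
\[
\E\gamma_j^2=\pi^2\int_\R\sech^2\Big(\frac{\pi k}{2a_j}\Big)S(k)\,dk,\qquad
\E R^2=\frac12\sum_j\int_{J_j}S(k-v_j)\,dk,
\]
where $J_j=\{k:a_j|k-v_j|=\min_la_l|k-v_l|\}$.

\begin{theorem}\label{thm:main}
Assume Eqs.~\eqref{eq:S} and \eqref{eq:range}, and let $\eps\to0$ in model (A) or (B).
\begin{itemize}
\item[(i)] If $u=0$ and $\eps T^2\to s\in[0,\infty)$, then
\[
\frac{M-A}{\eps}\Rightarrow\sum_j\re\gamma_j+R-s\,\Delta(\ii a\gamma).
\]
\item[(ii)] If $u=0$, $\eps T^2\to\infty$ and $\eps T\to0$, then $(M-A)/(\eps T)^2\Rightarrow-\Delta(\ii a\gamma)$.
\item[(iii)] If $\eps T\to s\in[0,\infty)$, then $M\Rightarrow\mu(u+\ii s\,a\gamma)$.
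\item[(iv)] Let $\eps T\to\infty$, and let $\Theta_j$, $\Theta_{jl}$ be independent and uniform on $[0,2\pi)$. In model (B), $M\Rightarrow\mu(u+\ii(\Theta_1,\dots,\Theta_N))$. In model (A), $M\le\max_{j<l}(a_j+a_l)+o_P(1)$, and
\[
M\Rightarrow\max_{j<l}\mu_{jl}(\Theta_{jl})
\]
provided that the forms $\theta_{jl}$, $j<l$, are linearly independent over $\mathbb Z$.
\end{itemize}
\end{theorem}

The last proviso always holds for $N=2$. It holds for almost all $\zeta$ in general, because only $\theta_{jl}$ has a pole at $v_j=v_l$, so no integer relation is an identity in $\zeta$. For two solitons, the limit in (iv) is $\mu_{12}(\Theta_{12})$ in both models, whatever $S$ and $u$ are.

\begin{corollary}\label{cor}
Let $u=0$. The limit in (i) is normal if and only if $s=0$. The probability $\PP(M>A)$ that the sea raises the peak tends to $1/2$ if $\eps T^2\to0$, and to $0$ if $\eps T^2\to\infty$.
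\end{corollary}

\begin{proof}
The vector $\ii a\gamma$ has a density on $\CC^N$ in model (A) and on $\ii\R^N$ in model (B). In both spaces, $V+2\pi\ii\mathbb Z^N$ is a null set, so $\Delta(\ii a\gamma)>0$ almost surely. For $s=0$, the limit in (i) is centered normal with positive variance. For $s>0$, it is a polynomial of degree two in Gaussian variables, whose lower tail is only exponentially small. If $\eps T^2\to\infty$, one may pass to a subsequence along which (ii), (iii) with $s>0$, or (iv) applies. The limit in (ii) is negative almost surely. By Lemma~\ref{lem:reg}, the limits in (iii) and (iv) are almost surely below $A$. In model (A) with $N\ge3$, the upper bound in (iv) suffices.
\end{proof}

For the symmetric pair in model (B), $\theta_{12}(\ii\gamma)=\gamma_1-\gamma_2$ is independent of $\gamma_1+\gamma_2$. Part (i) therefore reads
\begin{gather}
\frac{M-2}{\eps}\Rightarrow\sigma G_1-2sK\sigma_1^2\,G_2^2,\label{eq:sym}\\
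\sigma_1^2=\pi^2\int_\R\sech^2\Big(\frac{\pi k}{2}\Big)S(k)\,dk,\qquad
\sigma^2=2\sigma_1^2+\int_{-v}^\infty S(k)\,dk,\notag
\end{gather}
with independent standard normal variables $G_1,G_2$. In regime (iv), the limit never exceeds $2$. By Lemma~\ref{lem:reg} and Eq.~\eqref{eq:K}, it exceeds $2-h$ with probability $(1+o(1))\pi^{-1}\sqrt{h/K}$ as $h\to0$.

The parameters of \cite{FHD} correspond to $\eps=0.05$, $v=2\sqrt2$, $K=9/416$ and $T\approx3.9$, so $\eps T^2\approx0.76$. Since $\sigma_1\le\pi$, the mean of the second term in Eq.~\eqref{eq:sym} is then smaller in size than $0.08\,\sigma$. These values lie outside the range \eqref{eq:range}, so the comparison is only indicative. It suggests why no dependence on time was visible there.

The remainder of this section proves Theorem~\ref{thm:main}. All constructions are made on events whose probability tends to one.

\subsection{Separation of the solitons from the sea}

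Let $Z_j=Ze^{-\ii(v_jx+\varphi_j)}$ in model (A) and $Z_j=Z$ in model (B), and define
\begin{equation}\label{eq:gam}
\gamma_j^\eps=a_j\int_\R\sech(X_j)\big(\re Z_j+\ii\tanh(X_j)\im Z_j\big)\,dx .
\end{equation}

Let $\ell=|\log\eps|^2$, so that $e^{-c\ell}$ is smaller than every power of $\eps$. Remove from $[-L,L]$ the $\ell$-neighborhoods of $\pm L$, of the points $x_j$, and of the solutions of $a_j|x-x_j|=a_l|x-x_l|$ for $j\ne l$. A fixed number of intervals $I$ remains. Let $\chi_I$ be the indicator function of $I$, convolved with a fixed smooth bump of integral one.

In model (A), set $Z_I^0=Z$ and $\nu_I=0$. In model (B), one $Q_j$ dominates the others near $I$ by a factor $e^{c\ell}$. Then set $Z_I^0=e^{\ii(v_jx+\varphi_j)}Z$ and $\nu_I=v_j$. In both cases, $q_0-\eps Z_I^0$ is smaller than every power of $\eps$ within distance $\ell/2$ of $I$. Let $Z_I$ be obtained from $Z_I^0$ by the Fourier multiplier
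\[
B_I(k)=\prod_j\Big(\frac{\ii k+\bar\zeta_j}{\ii k-\zeta_j}\Big)^{\pm1},
\]
with the plus sign if $I$ lies to the right of $x_j$. Note that $|B_I|=1$. Finally, let $Y=\sum_I\chi_IZ_I$.

\begin{lemma}\label{lem:sep}
There are parameters $\tilde\zeta_j$, a function $r_0\in H^{3/4}$, and solutions $z_j$ of Eq.~\eqref{eq:ric} for $r_0$ at $\lambda=\tilde\zeta_j$, such that $q_0=r_0+F(\tilde\zeta,z)$ and
\begin{equation}\label{eq:shift}
\tilde\zeta=\zeta+\eps\gamma^\eps+O_\prec(\eps^2),\qquad \sup_xd(z_j,z_j^0)\prec\eps .
\end{equation}
Furthermore, $r_0=\eps Y+h_1+h_2$, where $h_2$ is supported in $[-L,L]$ and
\begin{equation}\label{eq:h}
\|h_1\|_{L^1}=O_P(\eps|\log\eps|^{5/2}),\qquad\|h_1\|_{H^{3/4}}\prec\eps,\qquad\|h_2\|_{W^{1,\infty}}\prec\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=q_0-Q$ and $\eta=\eps+\|f\|_\infty$. The standard bound for Gaussian maxima gives $\eta=O_P(\eps|\log\eps|^{1/2})$.

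\emph{Step 1: undisturbed eigenfunctions.} Fix $j$, write $z_j^0=e^\omega$, and let $D$ belong to $(\zeta,z^0)$. By (D1), $\Psi=D(\zeta_j)(0,e^{-\omega/2})^{\mathsf T}$ solves the $x$-equation for $Q$ at $\zeta_j$. The matrix $D(\zeta_j)$ has rank one, has norm $\asymp1$ by compactness, and annihilates $(e^{\omega/2},e^{-\omega/2})^{\mathsf T}$. Therefore
\[
\rho:=|\Psi|^2\asymp\sech(\re\omega)\asymp e^{-a_j|x-x_j|}.
\]
For $|x-x_j|\le cT$, the other directions are within $O(e^{-cT})$ of $0$ or $\infty$. By (D3), $\Psi$ agrees there, up to a constant of modulus $\asymp1$ and a relative error $O(e^{-cT})$, with the eigenfunction of $Q_j$,
\begin{equation}\label{eq:eig}
\sech(X_j)\big(-e^{(-X_j+\ii(v_jx+\varphi_j))/2},\ e^{(X_j-\ii(v_jx+\varphi_j))/2}\big)^{\mathsf T}.
\end{equation}
In particular, $|\int\Psi_1\Psi_2\,dx|\asymp1$.

\emph{Step 2: perturbation in the maximum norm.} Let $e=\Psi/|\Psi|$ and $e^\perp=(-\bar e_2,\bar e_1)^{\mathsf T}$. In this unitary frame, the undisturbed system is upper triangular, with bounded entries and diagonal $\pm\rho'/(2\rho)$. Hence the direction of $e+b\,e^\perp$ solves Eq.~\eqref{eq:ric} for $q_0$ at $\lambda=\zeta_j+\delta$ if and only if
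\[
(\rho b)'=\rho\,(G-\delta e_1e_2),\qquad G=-fe_2^2-\bar fe_1^2+g_1b+g_2b^2 .
\]
Here $g_1$ is linear and $g_2$ is affine in $(\delta,f,\bar f)$, with bounded coefficients. Consider the map $(\delta,b)\mapsto(\hat\delta,\hat b)$ on $\CC\times L^\infty$ given by
\[
\hat\delta=\frac{\int\rho G\,dx}{\int\Psi_1\Psi_2\,dx},\qquad
\hat b(x)=\frac1{\rho(x)}\int_{-\infty}^x\rho\,(G-\hat\delta e_1e_2)\,dx' .
\]
The last integrand has total integral zero, so for $x>x_j$ it can be integrated from $+\infty$ instead. This gives $|\hat\delta|+\|\hat b\|_\infty\lesssim\|G\|_\infty$. The map is thus a contraction on a ball of radius $C\eta$. By the differential equation, its fixed point satisfies $|\delta|+\|b\|_{W^{1,\infty}}\lesssim\eta$. Moreover,
\[
\delta=-\frac{\int(f\Psi_2^2+\bar f\Psi_1^2)\,dx}{\int\Psi_1\Psi_2\,dx}+O(\eta^2),
\]
whose leading term is the classical formula \cite{Kaup}. Inserting Eq.~\eqref{eq:eig} yields $\delta=\eps\gamma_j^\eps+O_\prec(\eps^2)$.

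Set $\tilde\zeta_j=\zeta_j+\delta$, and let $y_j$ be the direction of $e+b\,e^\perp$. Define $r_0=q_0+F(\tilde\zeta,y)$ and $z=y^*$. Then (D1), (D2) and smoothness give the representation of $q_0$ and Eq.~\eqref{eq:shift}. Since $Q+F(\zeta,(z^0)^*)=0$ and $e'$ is bounded, also
\begin{equation}\label{eq:rough}
\|r_0-f\|_{W^{1,\infty}}\lesssim\eta .
\end{equation}

\emph{Step 3: the field between the solitons.} Within distance $\ell/2$ of $I$, the direction $y_j$ is $O(\eta)$-close to $0$ if $I$ lies to the right of $x_j$, and to $\infty$ otherwise. Compute $r_0$ from $q_0$ by the single steps (D3). Their matrices are diagonal up to $O(\eta)$, so this closeness is preserved.

Suppose that the field before step $j$ is $\eps Z'+O_\prec(\eps^2)$, where $Z'$ is a unimodular Fourier multiplier applied to $Z_I^0$. If $y_j$ is near $0$, then Eq.~\eqref{eq:ric} gives $(\partial_x-\zeta_j)y_j=\eps Z'+O_\prec(\eps^2)$. Let $Z''$ arise from $Z'$ by the multiplier $(\ii k-\zeta_j)^{-1}$. Then
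\[
y_j-\eps Z''\prec\eps,\qquad(\partial_x-\zeta_j)(y_j-\eps Z'')\prec\eps^2 .
\]
Integrate from the right end and shorten the interval by $\ell/(4N)$. This gives $y_j-\eps Z''\prec\eps^2$ in $W^{1,\infty}$. The step therefore adds $2a_j\eps Z''+O_\prec(\eps^2)$ in $W^{1,\infty}$, and it multiplies $Z'$ by $(\ii k+\bar\zeta_j)/(\ii k-\zeta_j)$.

If $y_j$ is near $\infty$, the same argument applies to $-1/\bar y_j$, which solves Eq.~\eqref{eq:ric} with $-\bar\lambda$ in place of $\lambda$. It gives the reciprocal multiplier. After $N$ steps, the bound in Eq.~\eqref{eq:h} follows for
\[
h_2=\sum_I\chi_I\big(r_0-q_0-\eps(Z_I-Z_I^0)\big).
\]

\emph{Step 4: the remainder.} What is left is
\[
h_1=\Big(1-\sum_I\chi_I\Big)r_0+\sum_I\chi_I(q_0-\eps Z_I^0).
\]
The second sum is smaller than every power of $\eps$ in both norms. For $|x|\ge L+1$ one has $q_0=Q_0$, and integration of Eq.~\eqref{eq:ric} from infinity shows that $r_0$ and $r_0'$ are $O(e^{-c|x|})$. The rest of the first term is supported on a fixed number of intervals of length $O(\ell)$. There Eq.~\eqref{eq:rough} gives the $L^1$ bound $O(\eta\ell)$. It also gives the $H^{3/4}$ bound, because $\int(1+|k|)^{3/2}S\,dk<\infty$ and, in model (B), $Q_0/|Q_0|$ has a bounded derivative.
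\end{proof}

\subsection{Evolution of the sea}

Let $r$ solve Eq.~\eqref{eq:nls} with the initial value $r_0$. Write $U(t)=e^{\ii t\partial_x^2/2}$ and $Y_0(\cdot,t)=U(t)Y$. The mass of $r$ may be large, so its height is controlled by randomness instead of conservation laws.

\begin{lemma}\label{lem:sea}
It holds that $\sup_{0\le t\le2T}\|r(t)\|_\infty\prec\eps$. If $T\le1/\eps$, then
\begin{equation}\label{eq:local}
r(x,t)=\eps Y_0(0,T)+o_P(\eps)\quad\text{uniformly for }|x|+|t-T|\le\eps^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: two norms.} Let $\Box_m$, $m\in\mathbb Z$, be the Fourier multipliers of a smooth partition of unity, formed by translating an even bump to $(m-1,m+1)$. Define
\[
\|h\|_\cM=\sum_m\|\Box_mh\|_\infty,\qquad
\|h\|_{\mathcal X}=\sum_m\sup_y\|\Box_mh\|_{L^2(y,y+T)} .
\]
The first is a modulation space norm, cf.\ \cite{BGOR}. The kernels of all $\Box_m$ have the same rapidly decreasing modulus. Also, $\Box_m(\Box_{m'}g\,\Box_{m''}h)=0$ unless $|m-m'-m''|\le3$. Hence
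\begin{gather*}
\|h\|_\infty\le\|h\|_\cM\lesssim\|h\|_{\mathcal X}\lesssim\min\{T^{1/2}\|h\|_\cM,\ \|h\|_{H^{3/4}}\},\\
\|gh\|_\cM\lesssim\|g\|_\cM\|h\|_\cM,\qquad\|gh\|_{\mathcal X}\lesssim\|g\|_\cM\|h\|_{\mathcal X}.
\end{gather*}
After a Galilei transformation, $U(t)$ acts on $\Box_mh$ by convolution with a kernel that does not depend on $m$. The Fourier transform of this kernel is bounded and supported in $[-2,2]$. By integration by parts, the kernel is $O(x^{-2})$ for $|x|\ge4|t|+1$. Its $L^1$ norm is thus $O((1+|t|)^{1/2})$. For the norm $\mathcal X$, use the $L^2$ bound within distance $O(T)$ of $(y,y+T)$, and the decay of the kernel elsewhere. For $|t|\le2T$, this gives
\[
\|U(t)h\|_\cM\lesssim(1+|t|)^{1/2}\|h\|_\cM,\qquad\|U(t)h\|_{\mathcal X}\lesssim\|h\|_{\mathcal X}.
\]
Splitting the sum over $m$ at $|m|=L$ shows that
\begin{equation}\label{eq:h2}
\|h_2\|_\cM\lesssim\log L\,\|h_2\|_{W^{1,\infty}}+L^{-1/2}\|h_2\|_{H^1}\prec\eps^2 .
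\end{equation}

\emph{Step 2: Picard iterates.} As in wave turbulence theory \cite{DH}, the solution is expanded to a high fixed order. Let
\[
Y_n(t)=\ii\int_0^tU(t-t')\sum_{n_1+n_2+n_3=n-1}(Y_{n_1}\bar Y_{n_2}Y_{n_3})(t')\,dt' .
\]
The claim is that, for every fixed $n$,
\begin{equation}\label{eq:picard}
\sup_{0\le t\le2T}\|Y_n(t)\|_\cM\prec T^n .
\end{equation}
Write $\chi_I=\int e^{\ii k'x}\hat\chi_I(k')\,dk'$. Since $|\hat\chi_I(k')|\lesssim\min\{L,|k'|^{-1},|k'|^{-3}\}$,
\begin{equation}\label{eq:wiener}
\int(1+|k'|)|\hat\chi_I(k')|\,dk'\lesssim\log L .
\end{equation}
Split the spectral integral of $Z_I$ into parts $Z_{I,p}$ with $k\in[p,p+1)$, $p\in\mathbb Z$. Their standard deviations $s_p\lesssim(1+|p|)^{-3/2}$ are summable.

Now $Y_n$ is a finite sum of $(2n+1)$-linear expressions in $Y$ and $\bar Y$. Insert one function $e^{\ii k'x}Z_{I,p}$ into each argument. The result is a multiple integral against $dW$ and $d\overline W$. Its kernel is a plane wave times $n$ time integrals of unimodular factors, so it is bounded by $(2T)^n$. Its wave numbers lie in an interval of length $2n+1$, so only boundedly many $\Box_m$ contribute. By the Isserlis formula, each contribution has $L^2(\PP)$ norm $\lesssim T^n\prod s_p$ at every $x$. Summing over the $p$ and integrating over the $k'$ gives
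\[
\sum_mc_m\lesssim T^n(\log L)^{2n+1},\qquad c_m=\sup_x\|\Box_mY_n(x,t)\|_{L^2(\PP)} .
\]
Furthermore, $H^{3/4}$ is an algebra, and the Gaussian field $Y$ satisfies $\E\|Y\|_{H^{3/4}}^2\lesssim L$. By the Cauchy-Schwarz inequality,
\[
\sum_mc_m'\lesssim T^nL^{n+1/2},\qquad c_m'=\big(\E\|\Box_mY_n(t)\|_{L^2}^2\big)^{1/2}.
\]
For polynomials of fixed degree in Gaussian variables, the $L^P(\PP)$ norm is at most a constant times the $L^2(\PP)$ norm \cite{Janson}. Together with Bernstein's inequality, this gives for fixed $P>2$
\[
\E\|\Box_mY_n(t)\|_\infty^P\lesssim\int\E|\Box_mY_n(x,t)|^P\,dx\lesssim c_m^{P-2}(c_m')^2 .
\]
The inequalities of Minkowski and H\"older now yield
\[
\big(\E\|Y_n(t)\|_\cM^P\big)^{1/P}\lesssim T^n(\log L)^{2n+1}L^{(2n+1)/P}.
\]
Since $P$ is arbitrary, Markov's inequality and a union bound prove Eq.~\eqref{eq:picard} at integer times. The intermediate times follow by induction on $n$, from Duhamel's formula on unit intervals and Step 1.

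\emph{Step 3: the error.} Fix an integer $n_0\ge1/\varkappa$, and let $r_{\rm a}=\sum_{n\le n_0}\eps^{2n+1}Y_n$. Recall that $\eps^2T\le\eps^\varkappa$. By Eq.~\eqref{eq:picard}, $\|r_{\rm a}\|_\cM\prec\eps$ uniformly on $[0,2T]$. The residual $E$ of $r_{\rm a}$ in Eq.~\eqref{eq:nls} satisfies $\|E\|_\cM\prec\eps^3(\eps^2T)^{n_0}\le\eps^4$. For $h=r-r_{\rm a}$, Duhamel's formula and Step 1 give
\[
\|h(t)\|_{\mathcal X}\lesssim\|h_1+h_2\|_{\mathcal X}+T^{3/2}\sup_{t'}\|E\|_\cM
+\int_0^t\big(\|r_{\rm a}\|_\cM+\|h\|_{\mathcal X}\big)^2\|h\|_{\mathcal X}\,dt' .
\]
By Eqs.~\eqref{eq:h} and \eqref{eq:h2}, the first two terms are $\prec\eps+T^{1/2}\eps^2+T^{3/2}\eps^4\lesssim\eps$. Let $0<c<\varkappa/2$. As long as $\|h\|_{\mathcal X}\le\eps^{1-c}$, the integral is $O(T\eps^{3-3c})=o(\eps^{1-c})$. Since $h$ is continuous in $H^{3/4}$, this bound persists up to $t=2T$. Hence $\|r\|_\cM\prec\eps$ on $[0,2T]$.

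\emph{Step 4: the collision point.} Let $T\le1/\eps$ and $T/2\le t\le2T$. Then
\begin{gather*}
\|r(t)-U(t)r_0\|_\infty\prec T^{3/2}\eps^3\le\eps^{3/2},\qquad\|U(t)h_2\|_\infty\prec\eps^{3/2},\\
\|U(t)h_1\|_\infty\lesssim T^{-1/2}\|h_1\|_{L^1}=o_P(\eps),
\end{gather*}
where the last line uses $T\ge|\log\eps|^6$. Thus $r=\eps Y_0+o_P(\eps)$. By Eqs.~\eqref{eq:S} and \eqref{eq:wiener},
\[
\|Y_0(x,t)-Y_0(x',t')\|_{L^2(\PP)}\lesssim(|x-x'|+|t-t'|)^{1/4}\log L .
\]
By Kolmogorov's continuity theorem, the $C^{1/8}$ seminorm of the Gaussian field $Y_0$ on a unit square around $(0,T)$ is $O_P(\log L)$. This proves Eq.~\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:gauss}
It holds that $(\gamma^\eps,\re Y_0(0,T))\Rightarrow(\gamma,R)$, and $Y_0(0,T)=O_P(1)$.
\end{lemma}

\begin{proof}
All variables are centered and jointly Gaussian, so only their covariances are needed. The integrals of $a\sech(ax)$ and $a\sech(ax)\tanh(ax)$ against $e^{\ii kx}$ are $\pi\sech(\pi k/2a)$ and $\ii(k/a)\pi\sech(\pi k/2a)$. By Eq.~\eqref{eq:gam}, each $\gamma_j^\eps$ therefore has the law of $\gamma_j$. Its spectral kernels are fixed bounded functions multiplied by $e^{-\ii kv_jT}$ and a constant phase. With $k_I=k+\nu_I$ and constant phases $\varphi_I$,
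\[
Y_0(0,T)=\sum_Ie^{\ii\varphi_I}\int B_I(k_I)\,e^{-\ii k_I^2T/2}\,(U(T)\chi_I)(-k_IT)\,dW(k).
\]
The intervals $-I/T$ converge to intervals $I_\infty$ that partition $\R$ up to endpoints. In model (B), $I_\infty\subset J_j$ if $\nu_I=v_j$. The function $U(T)\chi_I$ is an average of differences of Fresnel integrals. Hence it is uniformly bounded, and $(U(T)\chi_I)(-kT)\to\mathbf 1_{I_\infty}(k)$ for almost every $k$. By dominated convergence, it may be replaced by this limit in all covariances.

In $\E|Y_0(0,T)|^2$, the diagonal terms then give $\sum_I\int_{I_\infty}S(k-\nu_I)\,dk=2\,\E R^2$. The terms with $I\ne I'$ and $\nu_I=\nu_{I'}$ vanish, since the supports are disjoint. Each remaining term is, up to a constant phase, the integral of a fixed $L^1$ function against $e^{\ii Tp(k)}$, where $p$ is a nonconstant real polynomial of degree at most two. Such integrals tend to zero by the Riemann-Lebesgue lemma. The same argument applies to $\E Y_0(0,T)^2$, to the covariances of $Y_0(0,T)$ with $\gamma_j^\eps$, and to those of $\gamma_j^\eps$ with $\gamma_l^\eps$ for $j\ne l$.
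\end{proof}

\subsection{Motion of the solitons through the sea}

Let $\tilde\Lambda$ and $\tilde A$ be formed with $\tilde\zeta$ in place of $\zeta$, and let
\[
w^\eps=u+\ii\eps T\,a\gamma^\eps .
\]

\begin{lemma}\label{lem:track}
There are directions $z_j(x,t)$ such that $q=r+F(\tilde\zeta,z)$ and, uniformly on $\R\times[0,2T]$,
\[
d\big(z_j(x,t),\ e^{\tilde\Lambda_j(x,t-T)+w_j^\eps}\big)\prec\eps+\eps^2T .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps+\sup|r|$, so $\eta\prec\eps$ by Lemma~\ref{lem:sea}. Fix $j$ and put $\lambda=\tilde\zeta_j$. Assume first that $r_0$ is a Schwartz function. Extend the directions of Lemma~\ref{lem:sep} in time by Eq.~\eqref{eq:lax}. Then $q=r+F(\tilde\zeta,z)$ by (D1) and uniqueness. At each time, the equations
\begin{align*}
n_+(x)&=-\int_x^\infty e^{\lambda(x-y)}(r+\bar rn_+^2)(y)\,dy,\\
n_-(x)&=-\int_{-\infty}^xe^{-\lambda(x-y)}(\bar r+rn_-^2)(y)\,dy
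\end{align*}
have small solutions by contraction, with $|n_\pm|+|\partial_xn_\pm|\lesssim\eta$. The vectors $(n_+,1)^{\mathsf T}$ and $(1,n_-)^{\mathsf T}$ are proportional to the Jost solutions that decay at $+\infty$ and $-\infty$. The $t$-equation preserves this decay. Thus Eq.~\eqref{eq:lax} has solutions $e^{\omega_-}(1,n_-)^{\mathsf T}$ and $e^{\omega_+}(n_+,1)^{\mathsf T}$, where
\begin{align*}
\partial_x\omega_-&=\tfrac\lambda2+rn_-,\\
\partial_t\omega_-&=\tfrac{\ii}{4}\lambda^2+\tfrac{\ii}{2}\big(|r|^2+\lambda rn_--r\,\partial_xn_-+\partial_x(rn_-)\big).
\end{align*}
Averaging the second equation over $[x_j,x_j+1]$ removes the derivative of $r$. Together with the first equation, this gives
\[
\omega_-(x,t)-\omega_-(x_j,0)=\tfrac\lambda2(x-x_j)+\tfrac{\ii}{4}\lambda^2t+O\big(\eta^2(1+t+|x-x_j|)\big).
\]
The same holds for $-\omega_+$. With $\omega=\omega_--\omega_+$ and a suitable normalization,
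\[
z_j=\frac{e^\omega+n_+}{1+n_-e^\omega},\qquad\text{so that}\qquad d(z_j,e^\omega)\lesssim\eta .
\]
By Eq.~\eqref{eq:shift}, $\omega(x_j,0)=\Lambda_j(x_j,-T)+u_j+O_\prec(\eps)$. Put $\delta=\tilde\zeta_j-\zeta_j$. For $|x|\le CT$, it follows that
\[
\omega=\tilde\Lambda_j(x,t-T)+u_j-\delta x_j+\tfrac{\ii}{2}(\tilde\zeta_j^2-\zeta_j^2)T+O_\prec(\eps+\eps^2T).
\]
Since $x_j=-v_jT$,
\[
-\delta x_j+\tfrac{\ii}{2}(\tilde\zeta_j^2-\zeta_j^2)T=\ii a_jT\delta+\tfrac{\ii}{2}\delta^2T=\ii\eps Ta_j\gamma_j^\eps+O_\prec(\eps^2T).
\]
This is the claim for $|x|\le CT$. For $|x|\ge CT$ with $C$ large, both directions in the claim are within $O(\eta)$ of the same point $0$ or $\infty$.

Only $\sup|r|$ enters these estimates. In general, approximate $r_0$ in $H^{3/4}$ by Schwartz functions, keeping $z_j(x_j,0)$ fixed. At $t=0$, the functions $n_\pm$ then converge in $H^1$. The functions $\omega$ and $\partial_x\omega$ converge locally uniformly, and $|\re\omega|$ grows linearly at a uniform rate. Hence $F(\tilde\zeta,z(\cdot,0))$ converges in $H^1$. By well-posedness, the approximations converge to $r$ and $q$ uniformly on $\R\times[0,2T]$. At each point, any limit point of the directions has the stated properties.
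\end{proof}

\subsection{Distribution of the maximal amplitude}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to a regular collision.} It is shown first that
\begin{equation}\label{eq:master}
M=\mu(w^\eps)+O_\prec(\eps+\eps^2T).
\end{equation}
By Lemmas~\ref{lem:sea} and \ref{lem:track}, $q$ agrees with $F(\tilde\zeta,e^{\tilde\Lambda(x,t-T)+w^\eps})$ up to this error. Let $b=C(|w^\eps|+\ell)$ with $C$ large, so that $b=o_P(T)$.

If $|t-T|\ge b$, then at each $x$ at most one exponent has real part in $[-\ell,\ell]$. By (D4), $\sup_x|F|=\max_j\re\tilde\zeta_j+O(e^{-\ell})$ at every such time. If $|t-T|\le b$ and $|x|\ge Cb$, then $F=O(e^{-\ell})$. Up to $O(e^{-\ell})$, the supremum may therefore be restricted to the box $|t-T|\le b$, $|x|\le Cb$. The same holds for the supremum that defines $\mu(w^\eps)$. In this box, $|\tilde\Lambda-\Lambda|\lesssim|\tilde\zeta-\zeta|\,b\prec\eps+\eps^2T$. This proves Eq.~\eqref{eq:master}. Part (iii) follows by Lemma~\ref{lem:gauss} and the continuity of $\mu$.

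\emph{Step 2: parts (i) and (ii).} Let $u=0$ and $T\le\eps^{-3/5}$, so that $w^\eps=O_P(\eps^{2/5})$. Write
\[
M=\sup_{x,t,\vartheta}\big[\re(e^{\ii\vartheta}r)+\re F(\tilde\zeta,e^{\ii\vartheta}z)\big].
\]
At $(x,t,\vartheta)=(0,T,0)$, the bracket equals $\tilde A+O_P(\eps^{4/5})$. By Eq.~\eqref{eq:coer}, a larger value requires $d(e^{\ii\vartheta}z_j,1)=O_P(\eps^{2/5})$ for all $j$. As in Lemma~\ref{lem:reg}, the supremum may thus be restricted to $|x|+|t-T|+|\vartheta|\le\eps^{1/3}$. In this region, Lemma~\ref{lem:track} gives
\[
e^{\ii\vartheta}z=\exp\big(\Lambda(x,t-T,\vartheta)+w^\eps+O_\prec(\eps)\big).
\]
By Eqs.~\eqref{eq:quad} and \eqref{eq:local}, the bracket equals
\[
\tilde A+\eps\re Y_0(0,T)-\tfrac14\|\Lambda(x,t-T,\vartheta)+w^\eps\|^2+o_P(\eps)
\]
uniformly. The minimizer of the quadratic term has size $O(|w^\eps|)$ and lies in the region. With Eq.~\eqref{eq:shift}, it follows that
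\[
M=A+\eps\sum_j\re\gamma_j^\eps+\eps\re Y_0(0,T)-\eps^2T^2\Delta(\ii a\gamma^\eps)+o_P(\eps).
\]
By Lemma~\ref{lem:gauss}, this proves (i), and also (ii) for $T\le\eps^{-3/5}$. For $T\ge\eps^{-3/5}$, the error in Eq.~\eqref{eq:master} is $o_P(\eps^2T^2)$. Then (ii) follows from the expansion of $\mu$ in Lemma~\ref{lem:reg}.

\emph{Step 3: part (iv).} Let $s=\eps T\to\infty$. In model (B), $\gamma^\eps$ is real and its covariance matrix has a nonsingular limit. Hence $\E\exp(\ii s\sum_jn_ja_j\gamma_j^\eps)\to0$ for every $n\in\mathbb Z^N\setminus\{0\}$. So $s\,a\gamma^\eps$ becomes uniform modulo $2\pi$, and Eq.~\eqref{eq:master} gives the claim.

In model (A), the center lines for the offset $w^\eps$ are $x-v_jt=s\im\gamma_j^\eps+O(1)$. The vector $\im\gamma$ has a density. With probability tending to one, each intersection of two lines is therefore at distance at least $s^{2/3}$ from all other lines. Within distance $s^{1/2}$ of an intersection, (D4) reduces $F$ to a two-soliton solution, up to $o(1)$. Elsewhere it reduces $F$ to at most one soliton. Since $\mu_{jl}\ge\max\{a_j,a_l\}$,
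\[
\mu(w^\eps)=\max_{j<l}\mu_{jl}\big(s\,\theta_{jl}(\ii a\gamma^\eps)+c_{jl}(\gamma^\eps)\big)+o_P(1).
\]
The phase $c_{jl}$ depends only on $\zeta$, on $u$, and on the sides of the other lines on which the intersection lies. It is locally constant outside a null set. The upper bound in (iv) follows from $\mu_{jl}\le a_j+a_l$.

Assume now that the $\theta_{jl}$ are independent over $\mathbb Z$. Take integers $n_{jl}$, not all zero, and any real linear form $\Xi$ on $\CC^N$. The variance of the Gaussian variable $s\sum n_{jl}\theta_{jl}(\ii a\gamma^\eps)+\Xi(\gamma^\eps)$ tends to infinity, so its characteristic function at $1$ tends to zero. Thus the phases $s\,\theta_{jl}(\ii a\gamma^\eps)$ converge modulo $2\pi$, jointly with $\gamma^\eps$, to independent uniform phases that are independent of $\gamma$. Adding $c_{jl}(\gamma)$ does not change their law, and Eq.~\eqref{eq:master} completes the proof.
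\end{proof}

\section{Conclusions}\label{sec:concl}

A weak random sea acts on a synchronized soliton collision in three ways. It changes the soliton amplitudes, it adds its own elevation at the collision point, and it destroys the synchronization. The first two effects are Gaussian and of order $\eps$. They produce the normal law observed in \cite{FHD}, with a variance that can now be computed from the sea spectrum.

The third effect always lowers the peak and is of order $(\eps T)^2$ until it saturates. It dominates once $T\gg\eps^{-1/2}$, so the time before the collision is negligible only below this threshold. For $T\gg\eps^{-1}$, the peak of two solitons has the law of a regular collision with a uniform relative phase. This proves, for solitons in an extended sea, the universality proposed in \cite{SDF}. In the additive sea, a planned collision of more than two solitons then breaks up into collisions of pairs.

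The results are asymptotic and are restricted to the range \eqref{eq:range}. The distribution for times of order $\eps^{-2}$ and longer, where the sea itself is no longer close to its linear evolution, is not determined here.

\end{document}
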